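# Fundamental invariants of systems of ODEs of higher order: a correction and an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubrov and Medvedev stated that the generalized Wilczynski invariants and one tensor of degree 2 form a fundamental set of point invariants for systems of ODEs of order at least 4. We show that this is true in order 4, but that one invariant of degree 3 is missing in every higher order. In order 5, all the listed invariants vanish on an explicit system that is not trivializable. We prove the corrected theorem by differentiating a single structure equation, without Lie algebra cohomology or the theory of normal Cartan connections.

## 1. Introduction

Consider smooth systems
$$y^{(n)}=f(x,y,\dots,y^{(k)}),\qquad y\in\mathbb R^m,\quad m\ge2,\quad n=k+1\ge4,$$
locally, up to point transformations. The domain $\mathcal E$ of $f$ has coordinates $x,y_0,\dots,y_k$. Write $y_n=f$, let $f_i$ be the matrix $\partial f/\partial y_i$, and let $D=\partial_x+\sum_{i\le k}y_{i+1}\partial_{y_i}$. The standard basis columns and rows are $\mathbf e_i$ and $\mathbf e^i$. Scalars are identified with scalar matrices.

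Let $W_2,\dots,W_n$ be the generalized Wilczynski invariants, recalled in §3. Put
$$I^i_{jl}=\frac{\partial^2f^i}{\partial y_k^j\,\partial y_k^l},\qquad M=f_{k-1}-\frac k2Df_k+\frac k{2n}(f_k)^2,\qquad J_l=\frac{\partial\operatorname{tr}M}{\partial y_k^l}.$$

### Previous results

The $W_r$ are due to Wilczynski [W] and Se-ashi [S] for linear equations, and to Doubrov [D2] in general. Canonical Cartan connections and frames for these systems were constructed in [DKM], [K] and [CDT].

The main theorem of Doubrov and Medvedev [DM] states that $W_2,\dots,W_n,I$ form a *fundamental set*. This means a minimal set of relative invariants that generates all invariants by invariant differentiation. In particular, their vanishing should characterize the *trivializable* systems, those locally equivalent to $y^{(n)}=0$.

The argument in [DM] uses the normal Cartan connection and its harmonic theory, a spectral sequence, a result of Kobayashi and Nagano, an exceptional case involving $G_2$, and a coordinate computation of the connection. I know of no other proof. Later work [KT1, KT2] quotes the same list.

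### New results

The statement of [DM] cannot be proved as it stands, because it is false.

**Theorem 1.** *For every $m\ge2$, the fifth-order system*
$$y_5=\frac{10}3\frac{y_3^1}{y_2^1}\,y_4+\left(\frac53\frac{y_4^1}{y_2^1}-\frac{40}9\Big(\frac{y_3^1}{y_2^1}\Big)^2\right)y_3,\qquad y_2^1>0,\tag{1}$$
*has $W_2=\dots=W_5=0$ and $I=0$, but is nowhere trivializable.*

To state the correction, we use a bundle $B\to\mathcal E$ with a canonical frame, constructed in §3. *Invariant differentiation* is differentiation along this frame. Each point $o\in B$ determines *normal coordinates* on $\mathbb R^{m+1}$ (§5). Evaluating a relative invariant in these coordinates makes it a function on $B$.

**Theorem 2.** *Let $\mathcal F=\{W_2,\dots,W_n,I\}$ if $n=4$, and $\mathcal F=\{W_2,\dots,W_n,I,J\}$ if $n\ge5$. The members of $\mathcal F$ are relative invariants, and they form a fundamental set:*

*(a) Every Taylor coefficient of $f$ in the normal coordinates at $o$ is a universal polynomial in the values at $o$ of the members of $\mathcal F$ and their iterated invariant derivatives. Hence every absolute or relative invariant is a function of finitely many of these.*

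*(b) The system is trivializable if and only if all members of $\mathcal F$ vanish.*

*(c) No member of $\mathcal F$ is a universal smooth function of the others and finitely many of their invariant derivatives.*

Thus the theorem of [DM] holds in full for $n=4$, and by (c) its list is incomplete for every $n\ge5$. Its trivializability criterion, however, fails only in order 5.

**Theorem 3.** *If $n\ne5$, the system is trivializable if and only if $W_2=\dots=W_n=0$ and $I=0$.*

Sections 3–5 prove Theorem 2. They use only the classical theory of linear systems, Cartan's lemma and the Frobenius theorem. The cohomology computation is replaced by one $3\times3$ Vandermonde argument.

The bundle $B$ and its vector field $X$ are a dual form of Kryński's construction [K]. Binomial relations similar to (11) below occur in [DM, §3.1]. The invariant $J$ is the analogue for systems of Doubrov's scalar invariant $\partial^2f/\partial y_k\partial y_{k-1}$ [D1].

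## 2. Proof of Theorem 1

System (1) is affine in $y_4$, so $I=0$. It can be written as
$$\frac{d^2}{dx^2}\Big((y_2^1)^{-5/3}\,y_3\Big)=0.$$
Its first component is Monge's equation of conics, whose Wilczynski invariants are known to vanish [D2].

Let $S=\sqrt{(x-x_0)^2+r^2}$ with $r>0$. Then
$$S_{xx}=r^2S^{-3},\qquad S_{xxx}=-3r^2(x-x_0)S^{-5},\qquad ((x-x_0)S)_{xxx}=3r^4S^{-5}.$$
So (1) has the $5m$-parameter family of solutions
$$y^1=l_1+\gamma S,\qquad y^a=q_a+l_aS\quad(2\le a\le m),$$
where $\gamma>0$, the $l_i$ are polynomials in $x$ of degree at most 1, and the $q_a$ have degree at most 2.

Vary the parameters, denote variations by a dot, and put $v=\dot y$. The function $S\dot S$ is an arbitrary polynomial of degree at most 1. Therefore the $m$ functions
$$Sv^1=\dot l_1S+\dot\gamma S^2+\gamma S\dot S,\qquad v^a-\frac{l_a}\gamma v^1=\dot q_a+\dot l_aS-\frac{l_a}\gamma(\dot l_1+\dot\gamma S)$$
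range independently over the five-dimensional space $E=\langle1,x,x^2,S,xS\rangle$. The variations thus give all solutions of the linearized system, and our family fills an open subset of $\mathcal E$.

Take $t=x-x_0+S$ as a new parameter. Since $2(x-x_0)=t-r^2/t$ and $2S=t+r^2/t$, we have $t^2E=\langle1,t,\dots,t^4\rangle$. So a change of parameter and a linear change of unknowns turn the linearized system into $d^5w/dt^5=0$. Hence all $W_r$ vanish on an open set. They are rational functions, so they vanish identically.

Under a point transformation, $\tilde y_n$ has the form $Gy_n+Q$. Here $G(x,y_0,y_1)$ is invertible, and $Q$ is polynomial in $y_2,\dots,y_k$ with coefficients depending on $x,y_0,y_1$. The right side of a trivializable system is therefore polynomial in $y_2,\dots,y_k$. The right side of (1) is not polynomial in these variables on any open set. ∎

The new invariant detects this example: the only term of $M$ containing $y_4$ is $-5y_4^1/y_2^1$, so $J=-5m\,\mathbf e^1/y_2^1$.

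## 3. A canonical coframe

### The linear theory

We recall the classical facts that define the $W_r$; see [W], [S] and [D2]. The linearization along a solution is $D^nv=\sum f_iD^iv$. The substitution $v=hw$, with $Dh=f_kh/n$, turns it into
$$D^nw=h^{-1}Mh\,D^{n-2}w+\cdots.$$
Introduce a parameter $t$, write a prime for $d/dt$, and put $\rho=x'$ and $\eta=\rho'/\rho$. In terms of $t$ and $|\rho|^{-k/2}w$ the equation has the same shape, and the displayed coefficient becomes
$$\rho^2h^{-1}Mh-\tfrac12\tbinom{n+1}3\big(\eta'-\tfrac12\eta^2\big).$$
Consequently $gv$ satisfies an equation in *Laguerre–Forsyth form*,
$$(gv)^{(n)}+\sum_{i\le n-2}P_i\,(gv)^{(i)}=0,\qquad\operatorname{tr}P_{n-2}=0,$$
exactly when
$$\rho'=\rho\eta,\qquad \eta'=\tfrac12\eta^2+c\rho^2\operatorname{tr}M,\qquad g'=-gN,\tag{2}$$
where $N=\frac\rho nf_k+\frac k2\eta$ and $c=2/\big(m\binom{n+1}3\big)$.

The theorem of Wilczynski and Se-ashi gives
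$$\sum_{j=1}^{r-1}(-1)^{j+1}\frac{(2r-j-1)!\,(k-r+j)!}{(r-j)!\,(j-1)!}\,P_{k-r+j}^{(j-1)}=\rho^rgW_rg^{-1}\qquad(2\le r\le n),\tag{3}$$
where $W_r$ is a function on $\mathcal E$, independent of the chosen solution of (2). This defines the relative invariants $W_r$. In particular, $W_2$ is a constant multiple of the trace-free part of $M$. The system (3) is triangular, so each $P_i$ is a constant linear combination of $t$-derivatives of its right sides.

### The bundle

Let $B=\mathcal E\times\mathbb R^\times\times\mathbb R\times GL_m$, with fibre coordinates $\rho,\eta,g$. Let $X$ be the vector field that acts as $\rho D$ on functions on $\mathcal E$ and by (2) on the fibre coordinates. **From now on a prime denotes the Lie derivative along $X$.** It commutes with $d$. Put
$$\theta_0=g\,(dy_0-y_1dx),\qquad\theta_{i+1}=\theta_i'.$$

These objects do not depend on the coordinates $(x,y)$. Indeed, a point of $B$ is a germ of a solution curve, with a parameter vanishing at the base point and a trivialization of the normal bundle, which together put the linearization in Laguerre–Forsyth form. The field $X$ moves the base point. The form $\theta_0$ takes the normal component of a vector in the given trivialization.

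The forms $\vartheta_i=dy_i-y_{i+1}dx$ annihilate $D$. They satisfy $\vartheta_i'=\rho\vartheta_{i+1}$ for $i<k$ and $\vartheta_k'=\rho\sum f_i\vartheta_i$, which are the equations satisfied by the $D^iv$. Hence, for $i\le k$, the form $\theta_i$ equals $\rho^ig\vartheta_i$ plus a combination of $\vartheta_0,\dots,\vartheta_{i-1}$, and
$$\theta_n+\sum_{i\le n-2}P_i\theta_i=0.\tag{4}$$
Call a form *horizontal* if it is built from the components of $\theta_0,\dots,\theta_k$, with functions as coefficients. By (4), priming preserves horizontal forms.

**Lemma 4.** *There are a scalar 1-form $\xi$ and a matrix 1-form $\alpha$ such that*
$$d\theta_0=\xi\wedge\theta_1+\alpha\wedge\theta_0.\tag{5}$$
*For any such pair, $\sigma=\xi'''$ and $\beta=\alpha'+\frac k2\xi''$ are horizontal. Write*
$$\sigma=\sum_{p=0}^k\sum_l(s_p)_l\,\theta_p^l,\qquad\beta^i_j=\sum_{p=0}^k\sum_l(b_p)^i_{jl}\,\theta_p^l.$$
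*Exactly one pair has $s_3=0$ and $b_1$ skew in its lower indices. For this pair, $(\theta_0,\dots,\theta_k,\xi,\xi',\xi'',\alpha)$ is a coframe on $B$, and*
$$b_k=-\tfrac1n\rho^{1-k}g\,I(g^{-1}\cdot,g^{-1}\cdot),\qquad\text{and, if }k\ge4,\quad s_k=c\rho^{2-k}Jg^{-1}.\tag{6}$$

*Proof.* Put $\xi_0=dx/\rho$ and $\Delta\phi=d\phi-\phi'\xi_0$. If $\phi$ is a function on $\mathcal E$, then $\Delta\phi=\sum(\partial\phi/\partial y_i)\vartheta_i$ is horizontal. Since $d\vartheta_0=dx\wedge\vartheta_1$, the forms $\xi_0$ and $\alpha_0=(\Delta g)g^{-1}$ satisfy (5).

Using $(\Delta\phi)'=\Delta(\phi')-\phi'\xi_0'$ and (2), we find $\xi_0'=\Delta\rho/\rho$ and $\xi_0''=\Delta\eta-\eta\xi_0'$, and then
$$\begin{aligned}
\xi_0'''&=\Delta(\eta'-\tfrac12\eta^2)-2(\eta'-\tfrac12\eta^2)\xi_0'=c\rho^2\Delta\operatorname{tr}M,\\
\alpha_0'&=-g(\Delta N-N\xi_0')g^{-1}=-\tfrac\rho n\,g(\Delta f_k)g^{-1}-\tfrac k2\xi_0''.
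\end{aligned}\tag{7}$$
So $\sigma$ and $\beta$ are horizontal for this pair.

For any other solution of (5), the form $(\xi-\xi_0)\wedge\theta_1^i$ vanishes modulo $\theta_0$ for every $i$. As $m\ge2$, the form $\xi-\xi_0$ itself vanishes modulo $\theta_0$. By Cartan's lemma, the general solution is therefore
$$\xi=\xi_0+\sum_l\lambda_l\theta_0^l,\qquad\alpha^i_j=(\alpha_0)^i_j+\lambda_j\theta_1^i+\sum_lQ^i_{jl}\theta_0^l,\qquad Q^i_{jl}=Q^i_{lj}.\tag{8}$$

This change adds to $\sigma$ the form $\lambda\theta_3$ and a combination of $\theta_0,\theta_1,\theta_2$. It adds to $\beta$ a combination of $\theta_0,\theta_1,\theta_2$. So $s_3=0$ determines $\lambda$. With $\lambda$ fixed, the $Q$-term adds $Q$ to $b_1$, so skewness determines $Q$. The coefficient $b_k$ is unchanged, and so is $s_k$ when $k\ge4$. Thus (6) follows from (7).

Finally, modulo horizontal forms, $\xi,\xi',\xi'',\alpha$ are an invertible triangular transform of $dx,d\rho,d\eta,dg$. ∎

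The coframe is characterized by $X$ and $\theta_0$ alone, so it is canonical. By (6), $I$ is a relative invariant, and so is $J$ for $k\ge4$. Formula (8) shows that $X$ is the frame field dual to $\xi$.

## 4. The structure functions

Let $\mathcal A$ be the set of functions on $B$ given by universal polynomials, without constant term, in the members of $\mathcal F$ and their iterated invariant derivatives. "Universal" means independent of $f$. Call a function or form *known* if its coefficients in the coframe lie in $\mathcal A$. Write $\equiv$ for equality up to known terms.

By (3) and (6), the $P_i$, $b_k$ and $s_k$ are known. For $k=3$ the last assertion holds because $s_3=0$; this is why order 4 needs no extra invariant. By (4), priming preserves known horizontal forms.

**Proposition 5.** *Every structure function of the coframe is a universal constant plus an element of $\mathcal A$.*

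*Proof.* Define the *order* of $\theta_p^l\wedge\theta_q^j$, for $p,q\le k$, to be $p+q$. Priming raises order by at most one. Terms in which the prime falls on a coefficient, or in which (4) is used, gain no order.

**Step 1: $\beta$ and $\sigma$ are known.** Prime (5) $i$ times. The Leibniz rule gives
$$d\theta_i=\xi\wedge\theta_{i+1}+(\alpha+i\xi')\wedge\theta_i-\tfrac{i(n-i)}2\,\xi''\wedge\theta_{i-1}+T_i,\tag{9}$$
where $T_i$ is the horizontal form
$$T_i=\sum_{q=0}^{i-1}\tbinom iq\beta^{(i-1-q)}\wedge\theta_q+\sum_{q=0}^{i-2}\Big[\tbinom i{q-1}-\tfrac k2\tbinom iq\Big]\sigma^{(i-2-q)}\wedge\theta_q.$$
Apply $d$ to (4) and keep only the horizontal monomials. Since $dP_i$ is known,
$$T_n+\sum_{i\le n-2}P_iT_i\equiv0.\tag{10}$$

We show by descending induction on $e=k-1,\dots,-1$ that $s=s_{e+1}$ and $b=b_e$ are known, where $b_{-1}=0$. The coefficients with higher indices are already known and contribute known terms to (10), so discard them. What remains of $T_i$ has order at most $i-1+e$. Only $T_n$ then contributes in order $k+e$.

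Put $a^i_{jl}=b^i_{jl}-\frac k2s_l\delta^i_j$. For $p+q=k+e$ and $0\le p,q\le k$, the coefficient of $\theta_p^l\wedge\theta_q^j$ in the $i$-th component of (10) gives
$$\tbinom nq\,a^i_{jl}+\tbinom n{q-1}\,s_l\delta^i_j\equiv\tbinom np\,a^i_{lj}+\tbinom n{p-1}\,s_j\delta^i_l.\tag{11}$$
This also holds when $p$ or $q$ equals $k$, because $\binom n{k-1}=\frac k2\binom nk$.

*The coefficient $s$ is known.* This is already so for $e=k-1$, and for $e=2$ we have $s=0$. In the other cases fix $l$ and choose $i=j\ne l$. No summation over $j$ is intended.

If $e=-1$, take $(p,q)=(0,k-1)$. This gives $\big[\binom n3-\frac k2\binom n2\big]s_l\equiv0$, and the bracket equals $-\frac{k+2}6\binom n2\ne0$.

If $0\le e\le k-2$, take $q=k,k-1,k-2$. The three equations say that
$$a^j_{jl}\,C_1+s_l\,C_2-a^j_{lj}\,C_e\equiv0,\qquad C_r=\Big(\tbinom nr,\tbinom n{r+1},\tbinom n{r+2}\Big).$$
For $0\le r\le n-2$, the vector $C_r$ is a nonzero multiple of
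$$\big((r+1)(r+2),\ (r+2)(n-r),\ (n-r)(n-r-1)\big).$$
These three quadratic polynomials in $r$ are linearly independent, as evaluation at $r=n$ and $r=-2$ shows. By Vandermonde's determinant, three vectors $C_r$ with distinct indices are independent. Since $e\ne2$, the vector $C_2$ is not in the span of $C_1$ and $C_e$. Hence $s_l\equiv0$.

*The coefficient $b$ is known.* Let $0\le e\le k-1$. Now (11) with $(p,q)=(k,e)$ reads
$$\tbinom ne\,b^i_{jl}\equiv n\,b^i_{lj}.$$
If $e\ne1$, then $\binom ne\ne n$, and using the relation twice gives $b\equiv0$. If $e=1$, then $b$ is skew, and again $b\equiv0$. This completes the induction.

By (9), the forms $d\theta_0,\dots,d\theta_k$ now have the required shape. In particular, $d\sigma$ and $d\beta$ are known. Since $\xi'''=\sigma$ and $\alpha'=\beta-\frac k2\xi''$, priming preserves all known forms.

**Step 2: the remaining structure equations.** Put
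$$R=d\xi-\xi\wedge\xi',\qquad K=d\alpha-\xi\wedge\alpha'-\alpha\wedge\alpha.$$
Then $d\xi'=\xi\wedge\xi''+R'$ and $d\xi''=\xi'\wedge\xi''+\xi\wedge\sigma+R''$. So it suffices to show that $R$ and $K$ are known. Direct differentiation gives
$$\begin{aligned}
R'''&=d\sigma-2\xi'\wedge\sigma-\xi\wedge\sigma'\equiv0,\\
K'+\tfrac k2R''&=d\beta-\xi'\wedge\beta-\xi\wedge\beta'-\alpha\wedge\beta-\beta\wedge\alpha\equiv0.
\end{aligned}\tag{12}$$

We have $d\xi_0=\xi_0\wedge\xi_0'$. By (5) and (8), $R$ therefore vanishes modulo $\theta_0$. Also, applying $d$ to (5) gives $R\wedge\theta_1+K\wedge\theta_0=0$. It follows that
$$R=\sum_j\nu_j\wedge\theta_0^j,\qquad K^i_j=\nu_j\wedge\theta_1^i+\sum_l\mu^i_{jl}\wedge\theta_0^l$$
for some 1-forms $\nu_j$ and $\mu^i_{jl}$. In each of these two sums we choose the coefficients of the $\theta_0\wedge\theta_0$ terms to be skew.

Take $i\ne j$. Then $(K^i_j)'$ is known by (12), and it equals $\nu_j\wedge\theta_2^i$ modulo $\theta_0,\theta_1$. So all coefficients of $\nu_j$ are known, except possibly those of $\theta_0,\theta_1,\theta_2$. Thus
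$$R\equiv\sum_{p=0}^2\sum_{l,j}\nu^p_{lj}\,\theta_p^l\wedge\theta_0^j.$$
For $p=2,1,0$ in turn, the coefficient of $\theta_p^l\wedge\theta_3^j$ in $R'''\equiv0$ gives
$$\nu^p_{lj}-\tbinom3p\nu^p_{jl}\equiv0.$$
Since $\binom32=\binom31=3$ and $\nu^0$ is skew, each $\nu^p$ is known. Hence $\nu$ and $R$ are known.

Now fix $i,j$ and put $L=\sum_l\mu^i_{jl}\wedge\theta_0^l$. By (12), $L'$ is known. It equals $\sum_l\mu^i_{jl}\wedge\theta_1^l$ modulo $\theta_0$, so
$$L\equiv\sum_{r,l}\big(\mu^1_{rl}\,\theta_1^r+\mu^0_{rl}\,\theta_0^r\big)\wedge\theta_0^l,$$
with $\mu^0$ skew. The coefficient of $\theta_2^r\wedge\theta_0^l$ in $L'$ gives $\mu^1_{rl}\equiv0$. The coefficient of $\theta_1^r\wedge\theta_0^l$ then gives $2\mu^0_{rl}\equiv0$. So $K$ is known. ∎

*Remark.* The omission in [DM] appears to arise in the proof of Theorem 1 of the arXiv version. There, in that paper's notation, a cohomology class is assumed to have a representative $c$ satisfying both $x.c=0$ and $\alpha(c)=0$. This corresponds to assuming $s=0$ in (11). For $e=k-1$, however, (11) imposes no condition on $s$.

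## 5. Proof of Theorem 2

Relative invariance was established in §3. Let $\pi:B\to\mathbb R^{m+1}$ be the projection to $(x,y_0)$. By (8), its fibres are defined by $\xi=\theta_0=0$. Let $Z_0=X,Z_1,\dots,Z_m$ be the frame fields dual to $\xi,\theta_0^1,\dots,\theta_0^m$. All other frame fields are tangent to these fibres.

### (a) Generation

The *normal coordinates* at $o\in B$ assign the values $(x,y)$ to the point
$$\pi\big(\exp(xZ_0)\exp(y^1Z_1)\cdots\exp(y^mZ_m)\,o\big).$$
Work in these coordinates. The solution curve of $o$ is the $x$-axis. At $o$ we have $y_0=\dots=y_n=0$, $\rho=1$, $\eta=0$ and $g=1$.

Consider any product of frame fields applied to a function $\phi(x,y_0)$. Commute the fields tangent to the fibres to the right, where they kill $\phi$, and put the others in order. By Proposition 5, the result is a combination, with coefficients in $\mathbb R+\mathcal A$, of the functions $Z_m^{a_m}\cdots Z_0^{a_0}\phi$. At $o$ these functions equal the partial derivatives of $\phi$.

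Therefore all iterated frame derivatives of $x$ and $y_0$ at $o$ are universal polynomials of the required kind. The same holds for $y_1,\dots,y_n=f$, because $y_{i+1}=Xy_i/Xx$ and $(Xx)(o)=1$.

Let $Y_a$ be the frame fields dual to $\theta_0,\dots,\theta_k,\xi$, and let $z^b$ be the coordinates $y_0,\dots,y_k,x$. For functions $\phi$ on $\mathcal E$,
$$Y_a\phi=\sum_b(Y_az^b)\,\partial\phi/\partial z^b.$$
The matrix $(Y_az^b)$ is unitriangular at $o$. Inverting it and iterating expresses every partial derivative of $f$ at the origin polynomially in the frame derivatives just considered.

Every absolute or relative invariant is a function of a finite jet of $f$ and can be evaluated in normal coordinates. This proves (a).

### (b) Trivializability

The members of $\mathcal F$ are relative invariants and vanish for $f=0$. So they vanish for every trivializable system.

Conversely, suppose that they vanish. By Proposition 5, the coframe has the same constant structure functions as the coframe of $y^{(n)}=0$. By the Frobenius theorem, a local diffeomorphism identifies the two coframes. It preserves the fibres $\xi=\theta_0=0$, so it induces a point transformation. It also preserves $X$, whose orbits project to the solution curves. This point transformation therefore trivializes the system.

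### (c) Minimality

*The invariant $W_r$.* Take $f=Cy_{n-r}$, where $C\ne0$ is constant and trace-free. This system is already in Laguerre–Forsyth form. By (3), $W_r$ is the only nonzero member of $\mathcal F$.

*The invariant $I$.* Take $f=(y_k^1)^2\mathbf e_2$. The matrix $A=f_k/n$ satisfies $DA=A^2=0$. So $M=0$, and the linearization is $(D-A)^nv=0$, which is trivializable. Thus $I$ is the only nonzero member.

*The invariant $J$, for $k\ge4$.* Take
$$f=\varepsilon\big(\tfrac k2\,y_{k-1}^1\,y_k+y_k^1\,y_{k-1}\big).$$
Then $I=0$ and
$$M=\varepsilon\big(1-\tfrac{k^2}4\big)y_k^1+\tfrac k{2n}(f_k)^2,\qquad J=\varepsilon m\big(1-\tfrac{k^2}4\big)\mathbf e^1.$$
In particular, $W_2=O(\varepsilon^2)$.

Give $D^jf_i$ weight $n-i+j$, give $\eta$ weight 1, and give $\rho,g$ weight 0. By (2), priming raises weight by one. So (3), evaluated at $\rho=1$, $\eta=0$, $g=1$, shows that $W_r$ is a polynomial of weight $r$ in the entries of the $D^jf_i$. In our example all these entries are $O(\varepsilon)$. Those of weight at least 3 are $O(\varepsilon^2)$, because $Dy_k=O(\varepsilon)$.

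Thus every $W_r$ is $O(\varepsilon^2)$. So are all its invariant derivatives, since the frame depends smoothly on $\varepsilon$. A smooth function of these quantities has zero $\varepsilon$-derivative at $\varepsilon=0$, whereas $J$ does not. ∎

## 6. Proof of Theorem 3

By Theorem 2(b), it suffices to show that $J=0$ when $k\ge5$, $I=0$ and all $W_r=0$. Write
$$u=y_k,\qquad v=y_{k-1},\qquad\kappa=k/2,\qquad A=f_k/n.$$
Since $I=0$, the matrix $A$ is independent of $u$.

All $P_i$ vanish. Undoing the two substitutions of §3 shows that the linearized operator is $\nabla^n-\tau\nabla^{n-2}-\tau_1\nabla^{n-3}-\cdots$, where $\nabla=D-A$ and the coefficients are scalar. Comparing coefficients gives
$$f_{k-1}=\tbinom n2(DA-A^2)+\tau,\tag{13}$$
$$f_{k-2}=\tbinom n3\big(D^2A-(DA)A-2A\,DA+A^3\big)-(k-1)\tau A+\tau_1.\tag{14}$$
Thus $M=\tau$. Define a row $\lambda$ by $\partial\tau/\partial u=n(1-\kappa^2)\lambda$. We must show that $\lambda=0$.

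Differentiating (13) in $u^l$ gives
$$\partial_{v^j}A^i_l-\kappa\,\partial_{v^l}A^i_j=(1-\kappa^2)\lambda_l\delta^i_j.$$
Since $\kappa^2\ne1$, the unique solution is $\partial_{v^l}A^i_j=\kappa\lambda_l\delta^i_j+\lambda_j\delta^i_l$. Its trace is $\partial_{v^l}\operatorname{tr}A=(m\kappa+1)\lambda_l$. So $\lambda$ is independent of $u$, and $\partial_{v^r}\lambda_l$ is symmetric in $r,l$.

Equality of the mixed derivatives of $A$ now gives $(\partial_{v^r}\lambda_j)\delta^i_l=(\partial_{v^l}\lambda_j)\delta^i_r$. Taking $i=l\ne r$ shows that $\lambda$ is independent of $v$. Hence
$$A=\kappa\lambda(v)+v\lambda+A_0,$$
with $\lambda$ and $A_0$ independent of $u,v$.

For $w\in\mathbb R^m$, put $\mu_w=\sum_lw^l\,\partial\lambda/\partial y^l_{k-2}$. Then
$$DA=\kappa\lambda(u)+u\lambda+\kappa\mu_v(v)+v\mu_v+(\text{terms independent of }u\text{ and affine in }v).$$
Also, $Du=f$ equals $nAu$ plus terms independent of $u$. Apart from the scalar $\tau_1$, each term of (14) is therefore affine in $u$, with coefficient of $u$ affine in $v$.

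Extract the parts bilinear in $(u,v)$. Modulo scalar matrices, each has the form $u\,\phi(v,\cdot)+v\,\psi(u,\cdot)$ for bilinear forms $\phi,\psi$. Put $U=\lambda(u)$, $V=\lambda(v)$, $\ell=\lambda(w)^2$ and $z=\mu_w(w)$. The term $A^3$ contributes nothing, and the other terms contribute as follows.

| Term | Bilinear part modulo scalars | $\phi(w,w)$ | $\psi(w,w)$ |
|---|---|---|---|
| $f_{k-2}$ | $w\mapsto n\kappa\mu_w(v)u+n\mu_w(u)v$ | $n\kappa z$ | $nz$ |
| $D^2A$ | $u(n\kappa V\lambda+2\mu_v)+v(nU\lambda+\mu_u)$ | $n\kappa\ell+2z$ | $n\ell+z$ |
| $(DA)A$ | $(\kappa+1)Vu\lambda+\kappa Uv\lambda$ | $(\kappa+1)\ell$ | $\kappa\ell$ |
| $A\,DA$ | $\kappa Vu\lambda+(\kappa+1)Uv\lambda$ | $\kappa\ell$ | $(\kappa+1)\ell$ |
| $\tau A$ | $n(1-\kappa^2)Uv\lambda$ | $0$ | $n(1-\kappa^2)\ell$ |

If $u\,\phi(v,\cdot)+v\,\psi(u,\cdot)$ is scalar for all $u,v$, then $\phi(w,w)=\psi(w,w)=0$ for all $w$. To see this, take $u,v$ independent and apply the matrix to $v$ and to $u$.

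Using $n=2\kappa+1$ and $\binom n3=n\kappa(k-1)/3$, we obtain from (14)
$$\begin{aligned}
3z&=(k-1)\big[2z+(2\kappa^2-2\kappa-1)\ell\big],\\
3z&=(k-1)\big[\kappa z+(2\kappa^2-\kappa-3)\ell\big].
\end{aligned}$$
Subtracting gives $(\kappa-2)(z+\ell)=0$. Since $k\ne4$, we have $z=-\ell$. The first equation becomes
$$(k-3)(k-2)(k+2)\,\ell=0.$$
So $\lambda(w)^2=0$ for every $w$, and $J=0$. ∎
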